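\documentstyle[preprint,aps]{revtex}

\begin{document}

\draft

\title{Moduli Stabilization at Zero Vacuum Energy in Heterotic $M$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We study the stabilization of the Calabi-Yau volume and the length of the eleventh segment in heterotic $M$-theory, to all orders in the warping along the segment. For any Calabi-Yau space, a superpotential on the hidden wall alone cannot fix the length with zero or positive vacuum energy, even with the help of bulk membrane instantons. An $F$-term or a $U(1)$ $D$-term on the visible wall removes the obstruction. In both cases we construct analytically locally stable Minkowski and de Sitter vacua of the effective supergravity, with no membrane instanton. The ratio of the gauge couplings on the two walls is then an output. In our examples $\alpha_{\rm GUT}=1/25$ leads to $M_{\rm GUT}=(1-3)\times10^{16}$ GeV.
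\end{abstract}

At strong coupling the $E_8\times E_8$ heterotic string becomes $d=11$ supergravity (SUGRA) on a segment, with one gauge multiplet on each of the two walls \cite{HW}. When this theory is compactified on a Calabi-Yau (CY) space $X$, the length of the segment can account for the ratio between the Planck scale $M_P\approx2.4\times10^{18}$ GeV and the unification scale $M_{\rm GUT}\approx3\times10^{16}$ GeV. A long segment also protects the axions, so that one of them may solve the strong CP problem \cite{WBD}. These successes require the moduli $S$ and $T$ to be stabilized with real parts of order $\alpha_{\rm GUT}^{-1}$. In that region the CY geometry changes by order unity from one wall to the other.

Choi, Kim and Kim \cite{CKK} found such minima numerically by combining two hidden gaugino condensates with a membrane instanton correction $K_{\rm np}$ to the unwarped K\"ahler potential. Their correction has unknown coefficients and needs an unusually small three-cycle, and the vacuum energy was not required to vanish. Later constructions use open membranes stretched along the segment, and keep the warping in the K\"ahler potential to low order. They give anti-de Sitter vacua \cite{BO,AGLO}, and also de Sitter or Minkowski vacua \cite{BCK,DOS}. Other de Sitter mechanisms apply at weak string coupling \cite{weak}. The fully warped K\"ahler potential was obtained in \cite{CST,CS}. For $h^{1,1}=1$ it has led to anti-de Sitter vacua \cite{CS,AS,AM} from superpotentials that depend on the volumes at both walls, and an uplift by Casimir energy was studied in \cite{AM}.

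In this paper the superpotential depends on $S$ and $T$ only through the hidden gauge coupling, as in \cite{CKK}. We compute the warped potential in closed form for arbitrary $h^{1,1}$, and show that the segment cannot be stabilized with $V_{\rm eff}\geq0$ unless the visible wall contributes. We then give two ways to stabilize all the ${\rm Re}\,S$ and ${\rm Re}\,T^i$ with $K_{\rm np}=0$, broken supersymmetry, and zero or positive vacuum energy. The first has $h^{1,1}=1$ and a visible $F$-term, and it predicts $\alpha_{\rm GUT}/\alpha_{\rm hidden}\approx3\sqrt3$. The second has $h^{1,1}\geq2$ and visible $U(1)$ fluxes, and it fixes this ratio in terms of topological integers. In both, $M_{\rm GUT}/M_P$ follows from $\alpha_{\rm GUT}$ and discrete data. To our knowledge the obstruction and both classes of vacua are new. Uplifting by $F$-terms \cite{uplift}, fixing saxions by supersymmetry breaking \cite{saxion}, and fixing K\"ahler moduli by bundle $D$-terms \cite{AGLO,walls} are known ideas on which we build. We work in the two-derivative effective SUGRA without fivebranes, and moduli which are not displayed are assumed to be frozen.

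Let us begin with the values that the moduli should take. For an integral basis $\omega_i$ of $H^{1,1}(X)$ with intersection numbers $d_{ijk}$, write $N(t)=\frac16d_{ijk}t^it^jt^k$ and $N_i=\partial_iN$. We measure the CY volume $V$ in units of $(4\pi)^{2/3}\kappa^{4/3}$, where $\kappa^2$ is the $d=11$ gravitational coupling. Its values on the visible and hidden walls are then $v=\alpha_{\rm GUT}^{-1}$ and $u=\alpha_{\rm hidden}^{-1}$. With axions of unit period, the gauge kinetic functions are
\begin{equation}
4\pi f_v=S-\frac12\beta\cdot T,\qquad
4\pi f_h\equiv U=S+\frac12\beta\cdot T,
\end{equation}
where $\beta_i=\int\omega_i\wedge[c_2(E_h)-\frac12c_2(X)]$ and $E_h$ is the hidden bundle. Thus $u=v+\beta\cdot t$ with $t={\rm Re}\,T$. The examples of \cite{CKK} have $\beta=-1$.

Let $s\in[0,1]$ run along the segment. Let $J^i(s)$ be the volume swept out by the $i$-th two-cycle between the visible wall and $s$, in units of $(4\pi)^{1/3}\kappa^{2/3}$. Then $\dot J$ lies in the K\"ahler cone, and
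\begin{equation}
J(0)=0,\qquad J(1)=t,\qquad V=v+\beta\cdot J .
\label{path}
\end{equation}
The element $d\tau=N(\dot J)^{1/3}ds$ is related to the proper length $dl$ and the dimensionful volume $V_{CY}$ by $d\tau=(4\pi\kappa^2)^{-1/3}V_{CY}^{1/3}dl$. The $d=4$ metric is warped by $V^{-1/3}$ \cite{LOSW}, so that $M_P^2=\kappa^{-2}\int V_{CY}(v/V)^{1/3}dl$. With the identification $M_{\rm GUT}=V_{CY}(0)^{-1/6}$ used in \cite{CKK},
\begin{equation}
\frac{M_P^2}{M_{\rm GUT}^2}=4\pi v^{2/3}\int V^{1/3}d\tau .
\label{MP}
\end{equation}
We therefore look for vacua with $v\approx25$ and $\int V^{1/3}d\tau\approx60$.

The K\"ahler potential follows from the $d=5$ superspace Lagrangian of \cite{CST}, given in Eq.~(2.11) of \cite{CS}. Its $D$-term density is proportional to $V^{1/3}N(\dot J)^{1/3}$. The $Z_2$-odd vector superfields deform the path $J(s)$ at fixed end points, and eliminating them gives
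\begin{equation}
K=-\ln(16\,\Omega^3),\qquad
\Omega(v,t)={\rm ext}_J\int F(V)\,d\tau,\qquad F=V^{1/3}.
\label{K}
\end{equation}
For $\beta=0$ this is $K=-\ln(S+\bar S)-\ln N(T+\bar T)$.

A membrane on a three-cycle can sit anywhere on the segment. As observed in \cite{CKK}, it induces a local $d=5$ interaction which depends on $V$. We include such effects by allowing a general function
\begin{equation}
F^3=Ve^{-K_{\rm np}(V)},\qquad g\equiv F/F',
\end{equation}
subject to $F'>0$ and $(\ln F)''<0$, that is $g>0$ and $g'>0$. The second condition is the positivity of the dilaton metric. The first will be dropped below for $h^{1,1}=1$. Note that $K_{\rm np}$ is evaluated at the local volume, whereas Ref.~\cite{CKK} evaluates it at the average volume. The difference matters, since $V$ varies by more than a factor of two in the examples given there.

The extremum in (\ref{K}) is well defined. Choose $s$ so that $FN(\dot J)^{1/3}$ is constant on a stationary path. The path is then also stationary for the integral of the logarithm, and
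\begin{equation}
-3\ln\Omega=\min_J\int_0^1\left[-3\ln F(v+\beta\cdot J)-\ln N(\dot J)\right]ds .
\label{convex}
\end{equation}
Indeed $-\ln F$ is strictly convex, and so is $-\ln N$ on the K\"ahler cone by the Hodge index theorem. Hence a stationary path is the unique minimum and depends smoothly on $(v,t)$. The second variation of the integral is positive whenever $(\delta v,\delta t)\neq0$, so the K\"ahler metric is positive definite.

The momentum conjugate to $J^i$ in (\ref{K}) is $H_i/3$, where $H_i=FN_i(\dot J)/N(\dot J)^{2/3}$. The Euler-Lagrange equation reads $dH_i=3\beta_iF'd\tau$. In the coordinate $dy=3F'd\tau$, with $0\leq y\leq L$, its solution is
\begin{equation}
H(y)=H_v+\beta y,\qquad H_i=N_i(f),\qquad F(V)=N(f)^{2/3},
\label{flow}
\end{equation}
where $f\propto\dot J$ is the K\"ahler class determined by the second equation. For $F=V^{1/3}$ this is the domain wall of \cite{LOSW}, with $V=N(f)^2$ and $t^i=\int N(f)f^idy$. We write $H_h=H_v+\beta L$. Varying the boundary data gives $3\,d\Omega=L\,dv+H_h\cdot dt$, and so
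\begin{equation}
\Omega=\frac13\int_0^Lg(V)\,dy,\qquad 3\,d\Omega=L\,du+H_v\cdot dt .
\label{legendre}
\end{equation}
Thus $(L,H_v)/3$ are the Legendre duals $\Omega_A$ of the variables $x^A=(u,t^i)$. They determine the path and hence $x^A$. It follows that they are good coordinates, and that the Hessian $\Omega_{AB}$ has the inverse $\Omega^{AB}=\partial x^A/\partial\Omega_B$.

We can now compute the potential without knowing $\Omega(u,t)$ explicitly. Put $\xi^A=\Omega^{AB}\Omega_B$ and $\Delta=\xi^A\Omega_A-\Omega$. Then $K_A=-3\Omega_A/2\Omega$, and direct multiplication shows that $K^{A\bar B}=\frac43\Omega(\xi^A\xi^B/\Delta-\Omega^{AB})$. The SUGRA potential becomes
\begin{equation}
16\,\Omega^2V_{\rm eff}=\frac{|3W-2\xi^AW_A|^2}{3\Delta}-\frac43\,\Omega^{AB}W_A\bar W_B .
\end{equation}
The vector $\xi$ generates the common rescaling of $(L,H_v)$. By (\ref{flow}), $F(V)$ is homogeneous of degree one in $H$, so the rescaling changes $V$ at the rate $g(V)$. Also $\Omega^{uu}=3\,\partial u/\partial L$ at fixed $H_v$. Therefore
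\begin{equation}
\xi^u=g(u),\qquad \Omega^{uu}=3V'_h,\qquad \Delta=\frac13\int_0^Lgg'\,dy>0,
\label{local}
\end{equation}
where $V_h'$ is $dV/dy$ at the hidden wall. The key point is that $\xi^u$ and $\Omega^{uu}$ depend only on $H_h$.

Other fields are easily added. Complex structure moduli $Z$ add a term $\hat K(Z,\bar Z)$ to $K$; we keep them frozen if $F$ depends on them. Fields $\phi$ on one wall enter through $T^i+\bar T^i\to T^i+\bar T^i-k^i(\phi,\bar\phi)$, with the gauge kinetic function of the other wall held fixed \cite{CS}. From now on $u$, $v$ and $t$ denote the shifted, geometrical quantities. The K\"ahler metric is block diagonal in the basis $dT^i-k^i_\phi d\phi$, $d\phi$, in which $\partial K$ has no $d\phi$ component. By (\ref{legendre}), the $\phi$ block is $H\cdot k_{\phi\bar\phi}/2\Omega$, with $H$ evaluated on the wall of $\phi$. If $W$ depends on $S$ and $T$ only through $U$, we obtain
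\begin{equation}
V_{\rm eff}=\frac{e^{\hat K}}{16\,\Omega^2}\left\{\frac{|3W-2g(u)W_U|^2}{3\Delta}+\frac{|D_ZW|^2}{\Omega}-4V_h'|W_U|^2+P_h+P_v\right\}.
\label{V}
\end{equation}
Here $|D_ZW|^2$ is contracted with the metric of $\hat K$, and for hidden fields $\phi$ and visible fields $Y$
\begin{equation}
P_h=\frac{2|W_\phi+\beta\cdot k_\phi W_U|^2}{H_h\cdot k_{\phi\bar\phi}},\qquad
P_v=\frac{2|W_Y|^2}{H_v\cdot k_{Y\bar Y}},
\end{equation}
with matrix inverses understood. When $K_{\rm np}=0$ we have $g=3V$ and $\Delta=3\Omega$, and the rescaled potential $E\equiv16\,\Omega^3e^{-\hat K}V_{\rm eff}$ is
\begin{equation}
E=|W-2uW_U|^2-4\theta u^2|W_U|^2+|D_ZW|^2+\Omega(P_h+P_v),\qquad
\theta\equiv\frac{\Omega V_h'}{u^2}.
\label{E}
\end{equation}
For $h^{1,1}=1$ the first two terms agree with Eq.~(3.10) of \cite{AS}. A nondegenerate minimum of $E$ with $E=0$ is also one of $V_{\rm eff}$.

Let us first suppose that the visible wall contributes neither an $F$-term nor a $D$-term. {\it Then for any $X$ and any $W(U,\phi,Z)$ the potential has no critical point with $V_{\rm eff}>0$, and at any critical point with $V_{\rm eff}=0$ the length of the segment is a flat direction.}

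To see this, move the visible wall outward by increasing $L$ at fixed $H_h$, $\phi$, $Z$ and axions. In (\ref{V}) only $\Omega$ and $\Delta$ change, with $\partial_L\Omega=g(v)/3>0$ and $\partial_L\Delta=g'(v)\,\partial_L\Omega$. Hence
\begin{equation}
\frac{\partial(\Omega^2V_{\rm eff})}{\partial\Omega}
=-\frac{e^{\hat K}}{16}\left\{g'(v)\frac{|3W-2g(u)W_U|^2}{3\Delta^2}+\frac{|D_ZW|^2}{\Omega^2}\right\}\leq0 .
\label{nogo}
\end{equation}
A positive potential thus falls at least as fast as $\Omega^{-2}$. At a critical point with $V_{\rm eff}=0$ both numerators in (\ref{nogo}) vanish. They do not change along the motion, so $V_{\rm eff}$ stays zero, which proves the claim. The potential from hidden $D$-terms is $\Omega^{-2}$ times a function of the hidden wall data, and does not affect the argument.

For $h^{1,1}=1$ and $\beta\neq0$ the sign of $F'$ is irrelevant. In that case $\Omega\propto\int_v^uF\,dV$, which directly gives $\xi^u=g(u)$, $\Omega^{uu}\propto1/F'(u)$ and $\partial\Delta/\partial\Omega=g'(v)$ whenever $F'\neq0$ on the walls. So once the instantons are kept local, no choice of the hidden sector or of $K_{\rm np}$ in the model of \cite{CKK} stabilizes the segment at $V_{\rm eff}\geq0$.

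From here on we set $K_{\rm np}=0$. Equation (\ref{E}) also tells us which wall must be the larger one. Since $N^{1/3}$ is concave and homogeneous, $V^{1/3}=\min_j[H\cdot j/3N(j)^{1/3}]$, with $j$ in the K\"ahler cone. Thus $V^{1/3}$ is concave in $y$, and $u<v$ implies $\theta<0$. All terms in (\ref{E}) are then nonnegative, as are the $D$-terms, and $V_{\rm eff}=0$ forces $W=0$. A Minkowski vacuum with broken supersymmetry therefore needs $u\geq v$, opposite to the standard embedding.

For the hidden wall we take
\begin{equation}
h(U)=C_1e^{-a_1U}-C_2e^{-a_2U},\qquad 0\leq a_1<a_2,
\end{equation}
with real $C_{1,2}$. For $a_1>0$ this is the racetrack used in \cite{CKK}. For $a_1=0$ it is a constant plus one condensate \cite{DRSW}. Define $\eta=-uh''/h'$ and $\zeta=u^2h'''/h'$ at real $U=u$. From $h''+(a_1+a_2)h'+a_1a_2h=0$ we get
\begin{equation}
\eta=(a_1+a_2)u+a_1a_2u\frac{h}{h'},\qquad \zeta=(a_1+a_2)u\eta-a_1a_2u^2 .
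\label{eta}
\end{equation}
In particular $\eta^2-\zeta=(\eta-a_1u)(\eta-a_2u)$. We assume $(a_1+a_2)u>1/2$, which holds amply at weak gauge coupling. Wherever $h/h'>0$ we then have
\begin{equation}
\eta>\frac12,\qquad 0<\zeta\leq\eta^2 .
\label{ineq}
\end{equation}

Let us now add an $F$-term on the visible wall, with the same two moduli as in \cite{CKK}. Take $h^{1,1}=1$ and $\beta=n>0$, and put $c=(d_{111}/6)^{1/3}$ and $r=(v/u)^{1/3}$. Then $H=3cV^{1/3}$, and
\begin{equation}
\Omega=\frac{3c}{4n}u^{4/3}(1-r^4),\qquad \theta=\frac34(1-r^4).
\end{equation}
Introduce one visible singlet $Y$, for instance a bundle modulus, with
\begin{equation}
k=|Y|^2-\frac{|Y|^4}{4\Lambda^2},\qquad W=h(U)+\mu Y+\frac12\nu Y^2 .
\end{equation}
With $A=|W_Y|^2/2nk_{Y\bar Y}$, Eq.~(\ref{E}) becomes
\begin{equation}
E=|W-2uh'|^2-(1-r^4)\left(3u^2|h'|^2-\frac{Au}{r}\right).
\label{EF}
\end{equation}
{\it For every $u>1/2(a_1+a_2)$ and sufficiently small $\Lambda$, there are values of $C_1/C_2$, $\mu$ and $\nu$ for which this potential has a Minkowski minimum at $U=u$, $Y=0$. All scalars except the axion ${\rm Im}\,f_v$ have positive squared masses. The volumes on the two walls are related by}
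\begin{equation}
r^4=\frac1{\sigma^2}-\frac13,\qquad
B\equiv\left(\eta+\frac\sigma3\right)\left(\frac32-\sigma\right)-\frac12=0,\qquad
\frac{\sqrt3}{2}<\sigma<\frac32 .
\label{sigma}
\end{equation}

To prove this, first set $Y=0$ and take $U$ real, with $p\equiv2uh'>0$. Then $E=(p-h)^2-m$, where $m=(1-r^4)(\frac34p^2-Au/r)$ and
\begin{equation}
\partial_rm=\frac{1+3r^4}{r^2}\left(Au-\frac{3r^5}{1+3r^4}\,p^2\right).
\end{equation}
The function $r^5/(1+3r^4)$ has positive derivative. So $m$ has a nondegenerate maximum $M(u)$ at the value of $r$ given by
\begin{equation}
\frac{Au}{p^2}=\frac{3r^5}{1+3r^4}=r\left(1-\frac{\sigma^2}{3}\right),
\label{r}
\end{equation}
where $\sigma^2\equiv3/(1+3r^4)$. Substitution gives $\sqrt M=\epsilon p$, with $\epsilon=\frac12(1-r^4)\sigma=2\sigma/3-1/2\sigma$. After $r$ is eliminated,
\begin{equation}
E=\Psi\,(\Psi+2\sqrt M),\qquad \Psi(u)=p-h-\sqrt M .
\end{equation}
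We need $\Psi=\Psi'=0$ and $\Psi''>0$. Now $u(p-h)'=p(\frac12-\eta)$, while $uM'=u\,\partial_um=(1-r^4)p^2(\frac12-\frac32\eta+\frac13\sigma^2)$. These combine into
\begin{equation}
u\Psi'=\frac p\sigma\,B .
\end{equation}

The condition $\Psi=0$ says that $h/h'=2u(1-\epsilon)$. Insert this in (\ref{eta}) and regard $B$ as a function of $\sigma$ on $[\sqrt3/2,3/2]$, where $0\leq\epsilon\leq2/3$. It is strictly decreasing. It is positive at the lower end because $\eta>1/2$, and equals $-1/2$ at the upper end. So it has exactly one root. We choose $C_1/C_2$ to give the required $h/h'$, and $\mu^2=2nA$ to satisfy (\ref{r}). Then $\Psi=\Psi'=0$. The root is continuous in $u$, so $v=ur^3$ can take any value above $1/2(a_1+a_2)$.

For stability, vary $u$ with the parameters held fixed. The left side of (\ref{r}) has the logarithmic derivative $(2\eta-1)/u>0$, so $r'>0$ and $\sigma'<0$. Moreover $u\eta'=\eta+\eta^2-\zeta>0$ by (\ref{ineq}). Thus
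\begin{equation}
B'=\eta'\left(\frac32-\sigma\right)-\sigma'\left(\eta+\frac{2\sigma}{3}-\frac12\right)>0,
\end{equation}
and $\Psi''>0$. At $Y=0$ the potential is even in $\chi={\rm Im}\,U$, so $\chi$ does not mix with $u$ and $r$. Expanding (\ref{EF}), we find that the coefficient of $\chi^2$ is
\begin{equation}
h'^2\left[4(1-\theta)\eta^2+(4-2\epsilon)\eta+1+4(\theta-\epsilon)\zeta\right].
\end{equation}
This is positive, since $\theta-\epsilon=\frac12(1-r^4)(\frac32-\sigma)>0$.

Finally, $\partial_YE=0$ at $Y=0$ for $\nu=nr\sigma p/u$. The scale $\Lambda$ enters the Hessian only through the positive term $(1-r^4)Au|Y|^2/r\Lambda^2$. The $(u,r,\chi)$ block is positive definite, so the whole Hessian is positive definite for small $\Lambda$. This completes the proof.

Since the minimum is nondegenerate apart from the axion, it survives small changes of all the parameters. Only the vanishing of the vacuum energy is a tuning. A small increase of $\mu^2$ gives a de Sitter minimum, because $\partial E/\partial A>0$. The flat direction couples to the visible instanton density and is available as a QCD axion. For the realistic case $\eta\gg1$, Eqs.~(\ref{sigma}) and (\ref{MP}) give $r^4\to1/9$ and
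\begin{equation}
\frac{\alpha_{\rm GUT}}{\alpha_{\rm hidden}}=3\sqrt3,\qquad
{\rm Re}\,T=\frac{3\sqrt3-1}{n\,\alpha_{\rm GUT}},\qquad
\frac{M_{\rm GUT}}{M_P}=\alpha_{\rm GUT}\sqrt{\frac{n}{24\pi c}},
\label{pred}
\end{equation}
up to relative corrections of order $1/\eta$. The property ${\rm Re}\,T={\cal O}(\alpha_{\rm GUT}^{-1})$, which was arranged in \cite{CKK} through $K_{\rm np}$, is here automatic. For example, a constant plus an $E_7$ condensate has $a_2=2\pi/18$. With $v=25$, Eq.~(\ref{sigma}) is then solved by $\eta\approx43.4$, $\sigma\approx1.489$ and $u\approx124$. The results for the quintic are listed in Table~I.

Let us next consider $D$-terms on the visible wall, with $h^{1,1}\geq2$ and no field $Y$. A line bundle with first Chern class $\ell$ in the visible $E_8$ gives a $U(1)$ which shifts $T$ along $\ell$ and leaves $U$ invariant \cite{AGLO,CS}. By (\ref{legendre}), its $D$-term is proportional to $\ell\cdot H_v/\Omega$ when the charged fields vanish. Suppose that $h^{1,1}-1$ independent conditions of this kind confine $H_v$ to a ray $b\hat H$. The motion used in (\ref{nogo}) is then forbidden unless $\beta$ is parallel to $\hat H$. Set $L=b\lambda$, and define
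\begin{equation}
Q(\lambda)=V(\hat H+\beta\lambda),\qquad I(\lambda)=\int_0^\lambda Q .
\end{equation}
Since $V(H)$ is homogeneous of degree three, $u=b^3Q$, $\Omega=b^4I$ and
\begin{equation}
\theta(\lambda)=\frac{IQ'}{Q^2}.
\end{equation}
This function is determined by the integers $d_{ijk}$, $\beta_i$ and $\ell^i$. We use $u$ and $\lambda$ as coordinates. In (\ref{E}) the modulus $\lambda$ appears only through $\theta$. So for any $W(U,Z)$, a Minkowski minimum with $W_U\neq0$ must lie at a local maximum of $\theta$. Such a maximum exists whenever $Q'(0)>0$ and $Q'$ returns to zero within the K\"ahler cone or on its boundary, since $\theta$ then vanishes at both ends and is positive in between. At the maximum $\lambda_*$,
\begin{equation}
\frac{\alpha_{\rm GUT}}{\alpha_{\rm hidden}}=\frac{Q(\lambda_*)}{Q(0)},\qquad
\frac{M_P^2}{M_{\rm GUT}^2}=\frac{4\pi}{\alpha_{\rm GUT}^2}\,\frac{I(\lambda_*)}{Q(0)^{4/3}} .
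\label{predD}
\end{equation}
Concavity of $Q^{1/3}$ gives $(Q^{1/3})'I\leq\int_0^\lambda Q\,(Q^{1/3})'<\frac14Q^{4/3}$, so that $\theta_*\equiv\theta(\lambda_*)<3/4$.

To realize this vacuum we let the prefactors depend on a complex structure modulus, $W=w(Z)h(U)$, and define $G(Z)=|D_Zw|^2/|w|^2$. {\it Suppose that $\theta$ has a nondegenerate maximum $\theta_*>0$, and that $G$ has a nondegenerate minimum of value $G_*=\theta_*/(1-\theta_*)$. Then for every $u>1/2(a_1+a_2)$ there is a value of $C_1/C_2$ which gives a Minkowski minimum at $(u,\lambda_*)$ on the $D$-flat locus. All the ${\rm Re}\,S$ and ${\rm Re}\,T^i$ are massive, as are ${\rm Im}\,U$ and $Z$.}

Indeed, with $q=2uh'(U)/h(U)$, Eq.~(\ref{E}) can be written as
\begin{equation}
\frac{E}{|W|^2}=(1-\theta_*)\left|q-\frac1{1-\theta_*}\right|^2+\big(\theta_*-\theta(\lambda)\big)|q|^2+\big(G(Z)-G_*\big).
\label{squares}
\end{equation}
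Choose $C_1/C_2$ so that $q=1/(1-\theta_*)$ at the real point $U=u$. There $u\,\partial_uq=q(1-\eta-q/2)$ and $u\,\partial_\chi q=-iq(\eta+q/2)$. Neither vanishes, because $q>1$ and $\eta>1/2$. The three terms of (\ref{squares}) therefore give positive definite quadratic forms in $U$, $\lambda$ and $Z$, which proves the claim. Of the other axions, $h^{1,1}-1$ are eaten and one stays massless.

The restriction to the $D$-flat locus is harmless for small $|W|$. The $D$-term potential has a positive transverse Hessian which is independent of the scale of $W$. By the implicit function theorem, the full potential has a minimum displaced by ${\cal O}(|W|^2)$, with energy ${\cal O}(|W|^4)$. A small change in the minimum value of $G$ makes this energy zero or positive. The hypothesis on $G$ can also be met. In normal coordinates with $\hat K=|Z|^2+\frac14R|Z|^4+\cdots$, the choice
\begin{equation}
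\ln w=\sqrt{G_*}\,Z-\frac12Z^2+\frac{Z^3}{3\sqrt{G_*}}
\end{equation}
gives $G=G_*+(2-RG_*)|Z|^2+\cdots$. It is enough that the curvature obey $RG_*<2$.

As an example, take the hypersurface of bidegree $(2,4)$ in ${\bf P}^1\times{\bf P}^3$. It has $N(f)=2f_1f_2^2+\frac13f_2^3$ and $c_2(X)=(24,44)$, where four-forms are specified by their integrals against $\omega_{1,2}$. Then $H_1=2f_2^2$ and $H_2=4f_1f_2+f_2^2$, so that
\begin{equation}
V(H)=\frac18H_1\left(H_2-\frac16H_1\right)^2,\qquad 0<H_1<2H_2 .
\end{equation}
Let the visible bundle be ${\cal L}\oplus{\cal L}^{-1}\oplus{\cal E}$, where ${\cal L}={\cal O}(-1,1)$ and ${\cal E}$ is an $SU(2)$ bundle with $c_2=(15,16)$. Since $c_2({\cal L}\oplus{\cal L}^{-1})=(-4,6)$, the anomaly cancels for $c_2(E_h)=(13,22)$. Both nonabelian classes satisfy the Bogomolov bound throughout the K\"ahler cone. We have $\hat H=(1,1)$ and $\beta=(1,0)$, and for $0<\lambda<1$
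\begin{equation}
288\,Q=(1+\lambda)(5-\lambda)^2,\qquad
\theta=\frac{3(1-\lambda)\left(25\lambda+\frac{15}2\lambda^2-3\lambda^3+\frac14\lambda^4\right)}{(1+\lambda)^2(5-\lambda)^3}.
\end{equation}
Here $Q$ is increasing, so $I\leq\lambda Q$ and $\theta\leq\lambda Q'/Q\leq3/20$. It follows that
\begin{equation}
(\ln\theta)''=-\frac1{(1-\lambda)^2}-(1-\theta)\frac{Q^2}{I^2}+\frac2{(1+\lambda)^2}+\frac3{(5-\lambda)^2}<0,
\end{equation}
because one of the first two terms is at most $-3.4$. The maximum is thus unique and nondegenerate. The derivative $(\ln\theta)'$ changes sign between $\lambda=0.43$ and $0.44$, and
\begin{equation}
\lambda_*\approx0.432,\quad \theta_*\approx0.104,\quad
\frac uv\approx1.195,\quad \frac{M_{\rm GUT}}{M_P}\approx0.27\,\alpha_{\rm GUT}.
\end{equation}
For $v=25$ this is $M_{\rm GUT}\approx2.6\times10^{16}$ GeV. The curvature condition is only $R<17$.

We must also check the fields $\Phi$ charged under the $U(1)$. At quadratic order, and at fixed $(H_v,L)$, massless fields $\Phi$ enter the potential only through the $D$-term. A field in $H^1$ of ${\cal L}$, ${\cal L}^2$ or ${\cal L}\otimes{\cal E}$ moves the $D$-flat locus to $\ell\cdot H_v\propto-|\Phi|^2$ \cite{walls}. Since $\ell\cdot\beta=-1$, this amounts to moving the visible wall inward, which raises the energy by (\ref{nogo}). Such fields have positive squared masses, whereas massless fields of the opposite charge would be tachyonic. The Koszul sequence on ${\bf P}^1\times{\bf P}^3$ shows that ${\cal L}^{\pm1}$ have no cohomology, $h^1({\cal L}^2)=10$ and $h^1({\cal L}^{-2})=0$. The index theorem gives $h^1({\cal L}\otimes{\cal E})-h^1({\cal L}^{-1}\otimes{\cal E})=c_2({\cal E})\cdot\ell=1$. So every chiral charged field has the stable sign.

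Let us spell out what has been assumed. Like those of \cite{CKK}, our vacua belong to the effective SUGRA and are not complete compactifications. The nonabelian bundles are specified only by their Chern classes, as in \cite{AGLO}. We assume that stable bundles with these classes exist and that their vector-like matter is heavy. The couplings of $Y$ or $Z$ are inputs. So is the small constant $C_1$ used in Table~I, which is not easily obtained from flux \cite{flux}. In the first class of examples the gravitino is light, and weak scale soft terms would have to come from gauge mediation by $Y$. In the second class the sign condition on the charges strongly restricts the visible sector, and our example is not a standard model. Finally, corrections beyond two derivatives are governed by $V_{CY}^{1/6}$ divided by the length of the segment, and by inverse powers of the moduli. The former ratio scales as $\alpha_{\rm GUT}^{1/2}$ at fixed integers, and lies between about $0.1$ and $0.4$ in Table~I. The open membrane factors $e^{-2\pi t^i}$ are smaller than the condensate factor $e^{-a_2u}$ by at least three orders of magnitude in every row.

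To summarize, we have obtained the moduli potential of heterotic $M$-theory for a general CY space and to all orders in the warping. Hidden wall dynamics and bulk membrane instantons cannot by themselves fix the segment at zero or positive vacuum energy. With an $F$-term or a $D$-term on the visible wall, hidden gaugino condensation and the tree-level K\"ahler potential are sufficient, and no small three-cycle is needed. The resulting Minkowski and de Sitter vacua have the hidden wall more weakly coupled than the visible one, and they retain a massless axion. The unification scale is given by (\ref{pred}) or (\ref{predD}), and it comes out close to the phenomenological value for small integer charges.

\begin{table}
$$\begin{array}{|ccc||c|c|c|c|c|}
\hline
X&\beta&G_h&\alpha_{\rm hidden}^{-1}&{\rm Re}\,S&{\rm Re}\,T&M_{\rm GUT}\,({\rm GeV})&m_{3/2}\,({\rm GeV})\\ \hline\hline
{\rm quintic}&1&E_7&124&75&99&1.2\times10^{16}&7\times10^{-6}\\
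{\rm quintic}&3&E_7&124&75&33&2.0\times10^{16}&4\times10^{-5}\\
{\rm quintic}&5&E_7&124&75&20&2.6\times10^{16}&8\times10^{-5}\\ \hline
(2,4)&(1,0)&SO(10)&29.9&27&(4.9,\,30)&2.6\times10^{16}&2\times10^{4}\\
(2,4)&(1,0)&SO(12)&29.9&27&(4.9,\,30)&2.6\times10^{16}&2\times10^{6}\\ \hline
\end{array}$$
\caption{Minkowski vacua with $\alpha_{\rm GUT}=1/25$, evaluated from Eqs.~(\ref{sigma}) and (\ref{predD}). Here $a_1=0$ and $a_2=2\pi/c_G$, where $c_G$ is the dual Coxeter number of the hidden gauge group $G_h$. The last column is $|W|M_P/4\Omega^{3/2}$ with $C_2=c_G/32\pi^2e$, following the $SU(N)$ normalization of Ref.~\protect\cite{CKK}. It is proportional to $C_2$ and indicates only the order of magnitude. The other columns do not depend on $C_2$.}
\end{table}

\end{document}
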